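\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{\coloneqq}

\title{An elementary proof of the bifurcation theorem for planar balanced configurations in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small
A planar central configuration of the $n$-body problem generates a constant branch of balanced configurations in $\R^4$, which may be degenerate for every value of the parameter. Asselle, Kormann and Testolina showed that a jump of the normal Morse index still produces bifurcation, as long as the planar critical point is isolated and homologically visible. Their proof quotes the continuation theorem for critical groups, a parameterized Morse lemma for $\mathcal C^2$ functions, and the shifting theorem. We give a short proof of their abstract criterion and of its application, under the same hypotheses, which quotes none of these results. It rests on a single elementary deformation: continuation then reduces to two inclusions of sublevel sets, the shift of degree to an explicit homotopy, and no Morse lemma is needed.
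\end{abstract}

\section{Introduction}

The Newtonian $n$-body problem describes masses $m_1,\dots,m_n>0$ at positions $q=(q_1,\dots,q_n)$ moving according to
\[
\ddot q=M^{-1}\nabla U(q),\qquad U(q)\defeq\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},
\]
where $M$ is the diagonal matrix of the masses. In $\R^4$ the bodies can rotate rigidly with different angular velocities in two orthogonal planes. Such motions come from the \emph{balanced configurations} of Albouy and Chenciner~\cite{AC}, the collision-free solutions of
\begin{equation}\label{eq:balanced}
M^{-1}\nabla U(q)+\nu\hat S_sq=0,\qquad \nu>0,
\end{equation}
where $s>1$ and $\hat S_s$ acts on each $q_i$ as $\mathrm{diag}(s,s,1,1)$. For $s=1$ this is the equation of central configurations.

A central configuration in the plane $\{(0,0)\}\times\R^2$ solves~\eqref{eq:balanced} for all $s$, and one asks where other solutions branch off. For collinear configurations, Asselle, Fenucci and Portaluri~\cite{AFP} answered this by following the Morse index. A non-collinear configuration, however, can be a degenerate critical point for all $s$, even modulo rotations. Asselle, Kormann and Testolina dealt with this case through the following criterion, whose terms are recalled in Section~\ref{sec:abstract}.

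\begin{thm}[{\cite[Theorem~1.1]{AKT}}]\label{thm:1}
Let $\tau$ be a smooth involution of a finite-dimensional manifold $\mathcal M$, with fixed-point set $P$, and let $F:[a,b]\times\mathcal M\to\R$ be of class $\mathcal C^2$. Suppose that every $F_\lambda\defeq F(\lambda,\cdot)$ is $\tau$-invariant and restricts to the same function $f$ on $P$, and that $q$ is an isolated, homologically visible critical point of $f$. If the normal Hessians $A_a$ and $A_b$ at $q$ are non-degenerate and their Morse indices $\iota^-(A_a)$ and $\iota^-(A_b)$ differ, then $(a,b)$ contains a bifurcation instant from the constant branch $q$.
\end{thm}

The purpose of this note is to prove Theorem~\ref{thm:1} by simpler means. The proof in~\cite{AKT} imports three results. The continuation theorem~\cite{CH} shows that, without bifurcation, $F_a$ and $F_b$ have the same critical groups. The parameterized Morse lemma for $\mathcal C^2$ functions~\cite{Lu} conjugates $F_a$ and $F_b$ to sums of $f$ and a quadratic form, and the shifting theorem computes the critical groups of such sums. A comparison of the lowest non-trivial degrees ends the argument.

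We keep this last comparison and replace what precedes it. The Morse lemma drops out: we prolong the family at both ends by line segments that lead to the split functions, and the estimate which excludes bifurcation at $a$ and $b$ excludes it on these segments too. For the rest, we fix one cut-off function $\rho$ and observe that, after multiplication by a constant, every function $g$ of the family has its critical groups computed by each of the pairs
\begin{equation}\label{eq:pair}
\big(\{g+\rho\le c\},\ \{g+1\le c\}\big),\qquad 0<c<1.
\end{equation}
These pairs are monotone in $g$ and in $c$, so the pair of a nearby function is squeezed between two pairs of $g$. This is all the continuation we need. The deformation that justifies~\eqref{eq:pair} also gives the shift of degree in a few lines. The whole proof uses only calculus, the flow of a $\mathcal C^1$ vector field, and textbook singular homology.

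The ingredients have classical antecedents, and Propositions~\ref{prop:squeeze} and~\ref{prop:split} below are special cases of the known continuation and shifting theorems; our contribution is the short route. Detecting bifurcation by local homology goes back to Marino and Prodi~\cite{MP68}, as does the use of nested sublevel sets of nearby functions~\cite{MP75}; for the stability of critical groups see also~\cite{MW,CH}. The pair~\eqref{eq:pair} is a variant of those of Gromoll and Meyer~\cite{GM}, obtained by lowering the function near the critical point as in Milnor~\cite[\S3]{Milnor}, and Lemma~\ref{lem:deform} is a local form of the second deformation lemma~\cite{Chang}. Deforming a problem to a split one is familiar from Conley index theory~\cite{Conley} and local Floer homology~\cite{GG}. The recent symmetry-breaking criterion of Garrisi, Portaluri and Wu~\cite{GPW} assumes non-degenerate endpoints in the space where solutions are sought, and so does not cover Theorem~\ref{thm:1}.

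To state the application, let $\hat q$ be a planar central configuration with $\sum m_i|\hat q_i|^2=1$, let $B(\hat q)$ be the matrix defined in Section~\ref{sec:balanced}, and list the distinct nonzero eigenvalues of $M^{-1}B(\hat q)$ as
\[
\mu_k<\dots<\mu_l=-U(\hat q)<\dots<\mu_1<0 .
\]

\begin{thm}[{\cite[Theorem~1.2]{AKT}}]\label{thm:2}
Suppose that $\hat q$ is not collinear and that its class is an isolated, homologically visible critical point of $U$ on the space of normalized planar configurations modulo rotations. Then each of the $k-l$ distinct numbers
\[
s_i\defeq-\frac{\mu_i}{U(\hat q)},\qquad i=l+1,\dots,k,
\]
is a bifurcation instant from the planar branch of $\hat q$, and the bifurcating balanced configurations are non-planar.
\end{thm}

Section~\ref{sec:balanced} sets up the variational problem and Section~\ref{sec:index} computes its normal Hessian. Section~\ref{sec:abstract}, which can be read on its own, contains the proof of Theorem~\ref{thm:1}. Theorem~\ref{thm:2} is deduced in Section~\ref{sec:planar}.

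\section{Balanced configurations: the variational setting}
\label{sec:balanced}

As in~\cite{AKT}, we look for solutions of~\eqref{eq:balanced} in $\{0\}\times\R^3$ with center of mass at the origin. Write $q_i=(0,x_i,y_i,z_i)$, so that $q=(x,y,z)\in E^3$, where
\[
E\defeq\Big\{x\in\R^n \Bigm| \sum_i m_ix_i=0\Big\},\qquad |x|_M^2\defeq\sum_i m_ix_i^2 .
\]
Let $B(q)$ be the symmetric $n\times n$ matrix with zero row sums and off-diagonal entries $b_{ij}=m_im_j|q_i-q_j|^{-3}$. Then $\nabla U(q)=(Bx,By,Bz)$, and~\eqref{eq:balanced} reads
\begin{equation}\label{eq:eigen}
M^{-1}B(q)x=-s\nu x,\qquad M^{-1}B(q)y=-\nu y,\qquad M^{-1}B(q)z=-\nu z .
\end{equation}

Put $|q|_s^2\defeq s|x|_M^2+|y|_M^2+|z|_M^2$. Euler's identity forces $\nu=U(q)/|q|_s^2$ in~\eqref{eq:balanced}. With this value of $\nu$, the gradient of $|q|_sU(q)$ in the mass scalar product is $|q|_s$ times the left-hand side of~\eqref{eq:balanced}, and it belongs to $E^3$. The balanced configurations in $E^3$ are therefore the critical points of $|q|_sU(q)$.

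This function is invariant under dilations and under rotations of $w\defeq(y,z)$. Let $\mathcal P$ be the manifold of collision-free $w\in E^2$ with $|w|_M=1$, modulo rotations. The quotient of the open set where $w$ is collision-free is $\mathcal M\defeq\mathcal P\times E$, and the induced function is
\begin{equation}\label{eq:Fs}
F_s([w],x)=\sqrt{1+s|x|_M^2}\;\sum_{i<j}\frac{m_im_j}{\sqrt{|w_i-w_j|^2+(x_i-x_j)^2}} .
\end{equation}
It is smooth and invariant under $\tau([w],x)\defeq([w],-x)$. On $\operatorname{Fix}(\tau)=\mathcal P\times\{0\}$ it equals $U$ for every $s$. Dividing $q$ by $|q|_s$ recovers the normalization used in~\cite{AKT}.

\section{Normal Morse index of planar configurations}
\label{sec:index}

Let $\hat q$ be a normalized planar central configuration and $B=B(\hat q)$. The matrix $M^{-1}B$ is self-adjoint for the mass scalar product, and
\[
\langle Bx,x\rangle=-\sum_{i<j}b_{ij}(x_i-x_j)^2 .
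\]
Hence its kernel is spanned by $(1,\dots,1)$, and its nonzero eigenvalues $\mu_j$ are negative and form its spectrum on $E$. By~\eqref{eq:eigen}, one of them is $-U(\hat q)$.

\begin{prop}\label{prop:index}
The normal Hessian $A_s=D^2_{xx}F_s([\hat q],0)$ is degenerate exactly when $s=-\mu_j/U(\hat q)$ for some $j$. As $s$ increases through this value, $\iota^-(A_s)$ drops by the multiplicity of $\mu_j$.
\end{prop}

\begin{proof}
Expanding~\eqref{eq:Fs} gives
\[
F_s([\hat q],x)=U(\hat q)+\tfrac12\big(\langle Bx,x\rangle+sU(\hat q)|x|_M^2\big)+O(|x|^4).
\]
So the eigenvalues of $A_s$ with respect to the mass scalar product are $\mu_j+sU(\hat q)$.
\end{proof}

\section{Bifurcations from degenerate branches of critical points}
\label{sec:abstract}

We first fix the terminology of Theorem~\ref{thm:1}. Homology is singular homology with coefficients in a field, and it vanishes in negative degrees.

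\begin{dfn}
The \emph{critical groups} of a function $g$ at an isolated critical point $q$ are
\[
C_k(g,q)\defeq H_k(Z,Z\setminus\{q\}),
\]
where $Z$ is a neighborhood of $q$ in $\{g\le g(q)\}$; by excision, any such neighborhood will do. The point $q$ is \emph{homologically visible} if some $C_k(g,q)$ is nonzero.

If $q$ is a critical point of every member of a family $(F_\lambda)$, then $\lambda_*$ is a \emph{bifurcation instant} if $(\lambda_*,q)$ is a limit of points $(\lambda,x)$ with $x\ne q$ and $dF_\lambda(x)=0$. In the setting of Theorem~\ref{thm:1}, the \emph{normal Hessian} $A_\lambda$ is the restriction of $\operatorname{Hess}F_\lambda(q)$ to the $(-1)$-eigenspace of $d\tau_q$.
\end{dfn}

Besides homotopy invariance, exactness and excision, we use the following case of the K\"unneth formula~\cite[Section~5.3]{Spanier}: for $0\in Z\subset\R^p$,
\begin{equation}\label{eq:kunneth}
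H_k\big(Z\times\R^i,(Z\times\R^i)\setminus\{0\}\big)\cong H_{k-i}(Z,Z\setminus\{0\}).
\end{equation}
The formula applies because $Z\setminus\{0\}$ and $\R^i\setminus\{0\}$ are open in the two factors.

Let $D\subset\R^N$ be a closed ball centered at $0$. Fix a smooth function $\rho:\R^N\to[0,1]$ that vanishes near $0$ and equals $1$ on $\partial D$. We call a $\mathcal C^2$ function $g$, defined near $D$, \emph{steep} if $g(0)=0$, the origin is its only critical point in $D$, and
\begin{equation}\label{eq:steep}
|\nabla g|\ge|\nabla\rho|\quad\text{on }D.
\end{equation}
Since $\nabla\rho$ vanishes near $0$, condition~\eqref{eq:steep} is a mere normalization: it is achieved by multiplying $g$ by a large constant, which does not affect the critical groups. For steep $g$ and $0<c<1$, define the following subsets of $D$:
\[
W_c\defeq\{g+\rho\le c\},\qquad L_c\defeq\{g+1\le c\},\qquad Z_c\defeq W_c\cap\{g\le0\}.
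\]
Then $W_c$ is a compact neighborhood of $0$, and $L_c\subset Z_c\setminus\{0\}$.

\begin{lem}\label{lem:deform}
There are strong deformation retractions of $W_c$ onto $Z_c$, and of $Z_c\setminus\{0\}$ onto $L_c$, along which $g$ does not increase.
\end{lem}

\begin{proof}
Let $(X,d)$ be $(W_c,0)$ in the first case and $(Z_c\setminus\{0\},c-1)$ in the second. In both cases the target is $W_c\cap\{g\le d\}$. Let $\varphi$ be the local flow of $-\nabla g/|\nabla g|^2$. Along its orbits in $D\setminus\{0\}$, the function $g$ decreases at unit rate and, by~\eqref{eq:steep}, $g+\rho$ does not increase. For $x\in X$ and $d<t\le c$, push $x$ down to the level $t$:
\[
h_t(x)\defeq
\begin{cases}
x&\text{if }g(x)\le t,\\
\varphi_{g(x)-t}(x)&\text{if }g(x)>t.
\end{cases}
\]
The orbit exists for that long. Indeed, it could leave the compact set $W_c$ only through $W_c\cap\partial D$, where $g\le c-1<t$. Nor can it approach the origin, since in the first case $g\ge t>0$ along it, and in the second $g$ decreases strictly from $g(x)\le0$. Thus $h:(d,c]\times X\to X$ is well defined, with $h_c=\mathrm{id}$ and $g\circ h_t=\min(g,t)$. It is continuous because $\varphi$ is, and because $h_t(x)=x$ near $x=0$ in the first case.

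Given $r>0$, let $K_r$ bound the speed $1/|\nabla g|$ on $D\cap\{|x|\ge r\}$. Cutting an orbit segment at its first and last points in $\{|x|\le r\}$, if there are any, we obtain
\[
|h_t(x)-h_{t'}(x)|\le 2r+K_r|t-t'| .
\]
As $r$ is arbitrary, $h_t$ converges uniformly when $t\downarrow d$, so $h$ extends continuously to $[d,c]\times X$. The limit $h_d$ takes values in $W_c\cap\{g\le d\}$, and every $h_t$ fixes this set pointwise.
\end{proof}

We draw two consequences. The first compares nearby functions.

\begin{prop}\label{prop:squeeze}
If $g$ and $\tilde g$ are steep and $|g-\tilde g|\le\frac14$ on $D$, then $C_k(g,0)$ embeds in $C_k(\tilde g,0)$ for every $k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:deform}, both inclusions
\[
(W_c,L_c)\subset(W_c,Z_c\setminus\{0\})\supset(Z_c,Z_c\setminus\{0\})
\]
induce isomorphisms in homology, so $H_k(W_c,L_c)\cong C_k(g,0)$. All three pairs grow with $c$. Increasing $c$ induces an isomorphism for the last pair, by excision, and hence also for the first. Marking the sets of $\tilde g$ with a tilde, we have
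\[
(W_{1/4},L_{1/4})\subset(\widetilde W_{1/2},\widetilde L_{1/2})\subset(W_{3/4},L_{3/4}).
\]
The composite induces an isomorphism, so the first inclusion is injective in homology.
\end{proof}

The second treats split functions.

\begin{prop}\label{prop:split}
Let $0\in\R^p$ be an isolated critical point of a $\mathcal C^2$ function $f$ with $f(0)=0$, and let $g(u,v)=f(u)+Q(v)$, where $Q$ is a non-degenerate quadratic form of index $i$. Then $C_k(g,0)\cong C_{k-i}(f,0)$.
\end{prop}

\begin{proof}
After rescaling $g$ and changing $v$ linearly, $f$ is steep on some ball and $Q=|v_+|^2-|v_-|^2$. Fix $c$, and let $R_\theta$, $0\le\theta\le1$, be the deformation of $W_c$ onto $Z_c$ that Lemma~\ref{lem:deform} provides for $f$. The set
\[
Y\defeq\big\{(u,v_+,v_-)\bigm| u\in W_c,\ f(u)+|v_+|^2\le|v_-|^2\big\}
\]
is a neighborhood of $0$ in $\{g\le0\}$, and
\[
(u,v_+,v_-)\longmapsto\big(R_\theta(u),(1-\theta)v_+,v_-\big)
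\]
is a strong deformation retraction of $Y$ onto $Z_c\times\{0\}\times\R^i$. It preserves $Y\setminus\{0\}$: the coordinate $v_-$ does not move, and at a point of $Y\setminus\{0\}$ with $v_-=0$ we have $u\in Z_c\setminus\{0\}$, so $u$ does not move. Now apply~\eqref{eq:kunneth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $T=d\tau_q$, and let $\xi$ be a chart with values in $T_q\mathcal M$ such that $\xi(q)=0$ and $d\xi_q=\mathrm{id}$. Bochner's average $\frac12(\xi+T\circ\xi\circ\tau)$ is again a chart near $q$, and it conjugates $\tau$ to $T$. We may therefore work in coordinates with $q=0$ and $\tau(u,v)=(u,-v)$, and assume $f(0)=0$. Then
\begin{equation}\label{eq:structure}
F_\lambda(u,0)=f(u),\qquad \nabla_vF_\lambda(u,0)=0,\qquad D^2_{vv}F_\lambda(0,0)=A_\lambda .
\end{equation}
Put $G_\lambda(u,v)\defeq f(u)+\frac12\langle A_\lambda v,v\rangle$ for $\lambda=a,b$, and prolong the family to $J\defeq[a-1,b+1]$ by
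\[
F_{a-\theta}\defeq(1-\theta)F_a+\theta G_a,\qquad F_{b+\theta}\defeq(1-\theta)F_b+\theta G_b,\qquad 0\le\theta\le1 .
\]
The function $F_\lambda$ and its first two derivatives in $(u,v)$ remain jointly continuous in $(\lambda,u,v)$. Moreover~\eqref{eq:structure} holds on all of $J$, with $A_\lambda=A_a$ for $\lambda\le a$ and $A_\lambda=A_b$ for $\lambda\ge b$.

No $\lambda_*\in J\setminus(a,b)$ is a bifurcation instant. Indeed, by~\eqref{eq:structure},
\[
\nabla_vF_\lambda(u,v)=\int_0^1D^2_{vv}F_\lambda(u,\theta v)\,v\,d\theta=A_{\lambda_*}v+o(|v|)
\qquad\text{as }(\lambda,u,v)\to(\lambda_*,0,0).
\]
Since $A_{\lambda_*}$ is invertible, nearby critical points have $v=0$. They are then critical points of $f$, so $u=0$ as well.

Suppose that $(a,b)$ contains no bifurcation instant either. By compactness of $J$, there is a closed ball $D$ in which $0$ is the only critical point of every $F_\lambda$, $\lambda\in J$. Then $|\nabla F_\lambda|$ has a positive lower bound on the compact set $J\times(D\cap\operatorname{supp}\rho)$, so after multiplication by one constant all the $F_\lambda$ are steep. Divide $J$ into finitely many intervals on each of which $F_\lambda$ varies by at most $\frac14$, uniformly on $D$. Applying Proposition~\ref{prop:squeeze} across each interval, in both directions, we see that $F_{a-1}=G_a$ and $F_{b+1}=G_b$ have nonzero critical groups in the same degrees.

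By visibility, there is a least $r$ with $C_r(f,0)\ne0$. By Proposition~\ref{prop:split}, the lowest degree with a nonzero critical group is $r+\iota^-(A_a)$ for $G_a$ and $r+\iota^-(A_b)$ for $G_b$. Hence $\iota^-(A_a)=\iota^-(A_b)$, contrary to the hypothesis.
\end{proof}

\begin{rmk}
The involution enters only through~\eqref{eq:structure}, so the proof also covers the version without symmetry described in~\cite[Section~4]{AKT}. No derivative with respect to $\lambda$ is used.
\end{rmk}

\section{Bifurcations from the planar branch}
\label{sec:planar}

It remains to apply the criterion to the family~\eqref{eq:Fs}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $i>l$, so that $s_i>1$. By Section~\ref{sec:balanced} and Proposition~\ref{prop:index}, Theorem~\ref{thm:1} applies at the point $([\hat q],0)$ on $[s_i-\varepsilon,s_i+\varepsilon]$, for every small $\varepsilon>0$. The set of bifurcation instants is closed, so it contains $s_i$.

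Let $([w],x)\neq([\hat q],0)$ be a critical point of $F_s$, with $(s,[w],x)$ close to $(s_i,[\hat q],0)$, and write $w=(y,z)$. Then $x\ne0$, because $[\hat q]$ is an isolated critical point on $\mathcal P$. The vectors $y,z\in E$ are linearly independent, because $\hat q$ is not collinear. By~\eqref{eq:eigen} they lie in one eigenspace of $M^{-1}B(x,y,z)$, while $x$ lies in another, as $s>1$. So $x,y,z$ are linearly independent. Since the center of mass is at the origin, no plane contains all the bodies.
\end{proof}

\end{document}
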